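\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\AIC}{\mathrm{AIC}}
\newcommand{\TBC}{\mathrm{TBC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}

\title{Bridging AIC and BIC in autoregression:\\ the full range of orders and the limit of adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

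\begin{abstract}
We determine when a single rule for choosing the order of a Gaussian autoregression can be both consistent, like BIC, and asymptotically efficient, like AIC. No consistent rule is efficient for every process of infinite order. For a class of processes specified by the rates at which their approximation errors decay, a rule with both properties exists if and only if these rates have a common positive lower bound, however small. Whenever such a rule exists, it can be obtained by adding a summable correction to the AIC penalty. The largest candidate order may be any divergent $o(N)$ sequence, where $N$ is the sample size, and the spectral density need only be bounded away from zero and infinity. The main tool is an extension of Shibata's efficiency theorem, for the ordinary least squares estimator, from orders $o(N^{1/2})$ to orders $o(N)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

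The two standard criteria for the order of an autoregression serve different purposes. If the true order is finite, BIC \citep{schwarz} and the criterion of \citet{hq} find it with probability tending to one, whereas AIC \citep{akaike} overfits with positive limiting probability \citep{shibata76}. If the true order is infinite, AIC predicts asymptotically as well as the best candidate, a property called efficiency \citep{shibata80}, and BIC in general does not. Shibata's theorem has been carried over to same-realization prediction by \citet{ingwei} and to weakly dependent nonlinear processes by \citet{jk}. All these efficiency theorems require the largest candidate order to be $o(N^{1/2})$.

Several authors have asked whether one procedure can serve both purposes. \citet{yang05} proved that consistency excludes minimax-rate optimality in regression. His argument concerns parameters that change with $N$, so it leaves open the question of efficiency at each fixed process. \citet{ing07} gave a hybrid of AIC and a BIC-like criterion that is efficient for autoregressions of finite order and for those with exponentially or algebraically decaying coefficients. Related methods use stability across sample sizes \citep{yang07}, a parametricness index \citep{liuyang}, switching \citep{erven} and cross-validation \citep{zhangyang}.

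The closest work is that of \citet{dty}, who introduced the bridge criterion. Their Theorem~3 gives consistency and efficiency for Gaussian processes under four restrictions. The autoregressive coefficients are absolutely summable. The largest candidate order is $o(N^{1/2})$ and is not below the optimal order $L_N^*$. The risk has a well-separated minimum. Finally, a tuning sequence satisfies $\log\log N\ll M_N\le qL_N^*/\log L_N^*$ for some $q<1$.

In this paper we remove the first three restrictions and find what must replace the fourth. We extend Shibata's theorem to all orders $o(N)$ and all spectral densities bounded away from zero and infinity. We then give a one-step criterion that is always consistent, and is efficient for every process whose approximation error decays no faster than an arbitrary prescribed sequence. One would like to dispense with that sequence too, and we prove that this is impossible for any selection rule. The two results together give a necessary and sufficient condition on decay rates.

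Section~\ref{sec:background} sets up the problem and Section~\ref{sec:criterion} defines the criterion. Section~\ref{sec:theory} states the results, and Section~\ref{sec:discussion} discusses their scope. The proofs are in the appendices.

\section{Background}\label{sec:background}

\subsection{Notation}

The symbols $o_p$ and $O_p$ have their usual meanings. For positive quantities, $g\asymp h$ means that $g/h$ is bounded away from zero and infinity. We write $t_+=\max(t,0)$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Problem formulation}

We observe $x_1,\ldots,x_{N_0}$ and consider the orders $1,\ldots,K$. Put $N=N_0-K$. We index everything by $N$, so that $K=K_N$. The least squares filter $\hat\Psi_L$ minimizes
\[
\frac1N\sum_{n=K+1}^{N_0}(x_n+\psi_1x_{n-1}+\cdots+\psi_Lx_{n-L})^2,
\]
and $\hat e_L$ is the minimum value. Their population counterparts are $\Psi_L$ and $e_L$. Let $\AIC(N,L)=\log\hat e_L+2L/N$.

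\begin{assumption}\label{A1}
The process is stationary and Gaussian with mean zero. Its autocovariances are $\gamma_j=(2\pi)^{-1}\int_{-\pi}^{\pi}e^{ij\theta}f(\theta)\,d\theta$, where $0<\fmin\le f\le\fmax<\infty$.
\end{assumption}

\begin{assumption}\label{A2}
$K\to\infty$ and $K=o(N)$.
\end{assumption}

Under Assumption~\ref{A1} we have $x_n+\sum_{j\ge1}\psi_{\infty,j}x_{n-j}=\varepsilon_n$ in mean square, with independent $\mathcal N(0,\sigma^2)$ innovations. The function $A(z)=1+\sum_j\psi_{\infty,j}z^j$ satisfies $|A|^2=\sigma^2/f$ on the unit circle. \citet{shibata80} and \citet{dty} use the stronger condition
\begin{equation}\label{shibata}
\textstyle\sum_j|\psi_{\infty,j}|<\infty,\qquad A(z)\ne0\quad(|z|\le1).
\end{equation}

Write $\Psi_\infty=(\psi_{\infty,j})_{j\ge1}$ and $\norm{y}_\Gamma^2=\sum_{i,j}y_iy_j\gamma_{i-j}$, padding finite vectors with zeros. The mismatch error $\norm{\Lambda-\Psi_\infty}_\Gamma^2$ of a filter $\Lambda$ is its excess prediction error on an independent realization. Define
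\[
b_L=\frac{\norm{\Psi_L-\Psi_\infty}_\Gamma^2}{\sigma^2}=\frac{e_L}{\sigma^2}-1,\qquad
c_N(L)=L+Nb_L,\qquad c_N^*=\min_{1\le L\le K}c_N(L),
\]
and let $L_N^*$ attain the minimum. Thus $\sigma^2c_N(L)/N$ is Shibata's cost function. The sequence $b_L$ is nonincreasing and tends to zero. The true order $L_0$ is the first $L\ge1$ with $b_L=0$. If there is none, the order is infinite, and then $c_N^*\to\infty$ and $c_N^*=o(N)$.

An \emph{order selection} $\tilde L$ is a sequence of measurable functions of the data with values in $\{1,\ldots,K\}$. It is \emph{consistent} if $\pr(\tilde L=L_0)\to1$ for every process of finite order satisfying Assumption~\ref{A1}. It is \emph{efficient} at a process of infinite order if
\begin{equation}\label{eff}
\frac{N\norm{\hat\Psi_{\tilde L}-\Psi_\infty}_\Gamma^2}{\sigma^2c_N^*}\to1\quad\text{in probability}.
\end{equation}

\subsection{Motivation}

At a process of finite order, AIC overfits because of fluctuations of size $O_p(1/N)$. Any extra penalty of larger order suppresses them. At a process of infinite order, efficiency survives any change of penalty that is $o\{c_N(L)/N\}$. So it is enough to add a penalty that strictly increases in $L$ but levels off quickly.

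There is also an obstruction. Suppose that $b_L$ is positive but extremely small. For a long time the data look like those of an autoregression of order $L$, so a consistent rule keeps selecting $L$. It may still do so when order $L+1$ has become substantially better.

\section{Tapered bridge criterion}\label{sec:criterion}

Choose numbers $\beta_0>\beta_1>\cdots$ tending to zero, and a sequence $M_N$ with
\begin{equation}\label{M}
M_N\to\infty,\qquad M_N=o(N).
\end{equation}
The \emph{tapered bridge criterion} selects a minimizer $\hat L$, over $1\le L\le K$, of
\begin{equation}\label{tbc}
\TBC(N,L)=\log\hat e_L+\frac{2L}{N}+\frac{M_N}{N}(\beta_0-\beta_L).
\end{equation}
For example, with $M_N=\log N$ and $\beta_L=2^{-L}$, the $L$th coefficient is charged $(2+2^{-L}\log N)/N$. This is of the order of the BIC charge for fixed $L$, and close to the AIC charge for large $L$.

The idea of a concave penalty that passes from one regime to the other is due to \citet{dty}. Their two-step criterion first computes the AIC order $\hat L_{\rm A}$, and then selects a minimizer $\hat L_{\rm B}$ of
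\begin{equation}\label{bc}
\log\hat e_L+\frac{2M_N}{N}\sum_{k=1}^L\frac1k\qquad(1\le L\le\hat L_{\rm A}).
\end{equation}
In \eqref{tbc} the harmonic series is replaced by a convergent one, and no first step is needed.

\section{Performance of the criterion}\label{sec:theory}

\subsection{Uniform approximation up to order $o(N)$}

Call an array $\xi_{N,L}$ $(1\le L\le K)$ \emph{negligible} if
\[
\max_{L\le K}\{|\xi_{N,L}|-\delta c_N(L)\}_+=O_p(1)\quad\text{for every }\delta>0 .
\]
When the order is infinite, this implies $\max_L|\xi_{N,L}|/c_N(L)=o_p(1)$. Let $s_N^2=N^{-1}\sum_{n=K+1}^{N_0}\varepsilon_n^2$.

\begin{theorem}\label{thm:uniform}
Under Assumptions~\ref{A1} and~\ref{A2} there are negligible arrays $\xi$ and $\xi'$ such that
\begin{align}
N\norm{\hat\Psi_L-\Psi_\infty}_\Gamma^2/\sigma^2&=c_N(L)+\xi_{N,L},\label{loss}\\
N\{\AIC(N,L)-\log s_N^2\}&=L+N\log(1+b_L)+\xi'_{N,L}.\label{crit}
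\end{align}
In particular, AIC is efficient at every process of infinite order.
\end{theorem}

\begin{remark}
The condition $K=o(N)$ says that $N/N_0\to1$, so it is the full range in which the benchmark in \eqref{eff} reflects the available data. If it fails, a fixed fraction of the observations is never used as a response. For exponentially decaying $b_L$, this already inflates the benchmark $\sigma^2c_N^*/N$ by a constant factor.

The orders beyond $N^{1/2}$ matter even under \eqref{shibata}. Take $\psi_{\infty,j}=aj^{-\gamma/2}$ when $j$ is a power of two, and zero otherwise, with $0<\gamma<1$ and $a>0$ small. Then $b_L\asymp L^{-\gamma}$, and the best order is $\asymp N^{1/(1+\gamma)}$. Restricting to $K=o(N^{1/2})$ loses an unbounded factor.
\end{remark}

\subsection{Consistency and asymptotic efficiency}

\begin{theorem}\label{thm:bridge}
Suppose that Assumptions~\ref{A1} and~\ref{A2} and condition \eqref{M} hold.
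\begin{enumerate}
\item The selection $\hat L$ is consistent.
\item It is efficient at every process of infinite order for which
\begin{equation}\label{cond}
\max_{L\le K}\frac{M_N\beta_L}{L+Nb_L}\to0 .
\end{equation}
Either of the conditions $\beta_L=O(b_L)$ and $M_N=o(c_N^*)$ implies \eqref{cond}.
\end{enumerate}
If instead $K\ge L_0$ is held fixed, and $M_N/\log\log N\to\infty$ in addition to \eqref{M}, then $\hat L\to L_0$ almost surely.
\end{theorem}

\begin{remark}
The bound $M_N\le qL_N^*/\log L_N^*$ implies $M_N=o(c_N^*)$. Hence Theorem~\ref{thm:bridge} covers every process and every $M_N$ covered by Theorem~3 of \citet{dty}.

The single choice $M_N=\log N$, $\beta_L=2^{-L}$ satisfies \eqref{cond} whenever $b_L\ge\exp(-C2^L)$. Indeed, if $2^L\le(\log N)/(2C)$ then $b_L\ge N^{-1/2}$, and for the remaining $L$ the ratio in \eqref{cond} is at most $2C/L\to0$. When $b_L\asymp\exp(-2^L)$ we have $L_N^*\asymp\log\log N$, and no $M_N$ meets the conditions of the earlier theorem.
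\end{remark}

The theory of the original two-step criterion improves as well.

\begin{proposition}\label{prop:twostep}
Under Assumptions~\ref{A1} and~\ref{A2} and condition \eqref{M}, the selection $\hat L_{\rm B}$ is consistent. It is efficient at a process of infinite order in either of the following cases:
\begin{enumerate}
\item $M_N\log M_N=o(c_N^*)$;
\item $M_N\le qL_N^*/\log L_N^*$ for some $q<1$ and all large $N$, and every sequence of candidate orders with $c_N(L_N)/c_N^*\to1$ satisfies $L_N/L_N^*\to1$.
\end{enumerate}
\end{proposition}

Case~2 is the efficiency statement of \citet{dty}, now for $K=o(N)$ and without \eqref{shibata}. Case~1 needs no separation condition.

\subsection{The limit of adaptation}

\begin{theorem}\label{thm:converse}
Suppose that Assumption~\ref{A2} holds, and let $\tilde L$ be any consistent order selection. There is a sequence $\beta_L$, strictly decreasing to zero, with the following property. Let $b_L$ be any positive nonincreasing sequence such that $\liminf b_L/\beta_L=0$. Then $\tilde L$ is not efficient at some Gaussian process that satisfies \eqref{shibata} and has approximation errors $b'_L\asymp b_L$. If also $b_{L+1}/b_L\to0$, the ratio in \eqref{eff} at this process tends to infinity in probability along a subsequence.
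\end{theorem}

Taking $b_L=\beta_L/L!$ shows that every consistent rule loses an unbounded factor at some fixed process. The proof uses a change of measure of the kind familiar from Hodges' estimator; see \citet{yang05} and \citet{leeb}. The additional step is to place infinitely many local alternatives inside one process with a prescribed decay rate.

Call a set $\mathcal F$ of infinite-order processes satisfying Assumption~\ref{A1} a \emph{rate class} if membership depends only on the sequence $b_L$ up to $\asymp$.

\begin{corollary}\label{cor:iff}
Under Assumption~\ref{A2}, the following are equivalent for a rate class $\mathcal F$.
\begin{enumerate}
\item Some consistent order selection is efficient at every member of $\mathcal F$.
\item There is one positive sequence $\beta_L$ such that $\beta_L=O(b_L)$ for every member of $\mathcal F$.
\item For some choice of $\beta_L$, the criterion \eqref{tbc} with $M_N=\log N$ is consistent and is efficient at every member of $\mathcal F$.
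\end{enumerate}
The class of all processes of infinite order does not have these properties.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:converse} shows that 1 implies 2, and it also gives the last assertion. Given 2, replace $\beta_L$ by $\min_{j\le L}\beta_j/(L+1)$, which strictly decreases to zero. Theorem~\ref{thm:bridge} then gives 3. Clearly 3 implies 1.
\end{proof}

\begin{remark}
Condition~2 is preserved under countable unions, by a diagonal argument. Also, given any prior distribution on the processes of infinite order, we can choose $\beta_L>0$ so that the event $b_L<\beta_L$ has prior probability at most $2^{-L}$. By the Borel--Cantelli lemma, some consistent criterion \eqref{tbc} is then efficient at almost every process.
\end{remark}

\section{Discussion}\label{sec:discussion}

To combine consistency with efficiency, an analyst must commit to a bound on how fast a nonvanishing approximation error can decay. The bound can be as weak as desired, but it cannot be omitted. Once it is chosen, a one-step penalized criterion covers every rate class that any other procedure could cover with that information.

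Our results concern Gaussian data and prediction of an independent realization. They therefore do not contain the results of \citet{ing07} on same-realization prediction, or those of \citet{jk} on non-Gaussian processes. We do not know whether the range $K=o(N)$ persists in those settings. We have not studied the choice of $\beta_L$ and $M_N$ in finite samples.

\appendix

\section{Preliminary estimates}\label{app:prelim}

In Appendices~\ref{app:prelim}--\ref{app:bridge} we rescale so that $\sigma=1$, and shift time so that the responses are $x_1,\ldots,x_N$. Constants depend only on $f$ and on fixed exponents, and $N$ is large. Integrals and norms $\norm{\cdot}_q$ of functions refer to normalized measure on the unit circle. For an interval $S$ of integers, $\Pi_S$ is the projection onto the frequencies in $S$. By the theorem of M.~Riesz, it is bounded on $L^q$ for $1<q<\infty$, uniformly in $S$.

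For $p(z)=\sum_{j\ge0}p_jz^j$, put $(p*x)_n=\sum_jp_jx_{n-j}$, and define
\[
\langle p,v\rangle_\Gamma=\int p\bar vf,\qquad
Q(p,v)=\frac1N\sum_{n=1}^N(p*x)_n\overline{(v*x)_n},\qquad
\Delta(p,v)=Q(p,v)-\langle p,v\rangle_\Gamma .
\]
Let $A_L$ and $\hat A_L$ be the polynomials with constant term one and remaining coefficients $\Psi_L$ and $\hat\Psi_L$. Let $\mathcal V_L$ be the real span of $z,\ldots,z^L$. The normal equations are
\begin{equation}\label{normal}
\langle A,v\rangle_\Gamma=\langle A_L,v\rangle_\Gamma=Q(\hat A_L,v)=0\qquad(v\in\mathcal V_L).
\end{equation}

We use two standard Gaussian inequalities. First, a polynomial of degree at most four in Gaussian variables has $L^m$ norm at most $C_m$ times its $L^2$ norm \citep[Chapter~5]{janson}. Second, a $\lambda$-Lipschitz function of finitely many $x_n$ exceeds its mean by $t$ with probability at most $\exp\{-t^2/(2\fmax\lambda^2)\}$ \citep[Theorem~5.6]{blm}.

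For a bounded $p$ with real coefficients, the vector $((p*x)_n)_{n=1}^N$ equals $U_p\varepsilon$, where $\varepsilon$ is the innovation sequence and $U_pU_p^\T$ is the Toeplitz matrix with symbol $|p|^2f$. Hence $NQ(p,v)=\varepsilon^\T B(p,v)\varepsilon$, where $B(p,v)$ is the symmetric part of $U_p^\T U_v$. The operator and Frobenius norms of $U_p$ are at most $C\norm{p}_\infty$ and $CN^{1/2}\norm p_2$. Therefore
\begin{equation}\label{quad}
\norm{B(p,v)}_{\rm op}\le C\norm p_\infty\norm v_\infty,\qquad
E\Delta(p,v)^2\le C\norm p_\infty^2\norm v_2^2/N .
\end{equation}

The next lemma is Nazarov's argument, as presented by \citet{denisov}.

\begin{lemma}\label{lem:naz}
There are $q_0>2$ and $\alpha\in(0,1)$ such that $\norm{A_L}_{q_0}\le C$ and $\norm{A_L}_\infty^2\le CL^{1-\alpha}$ for all $L\ge1$.
\end{lemma}

\begin{proof}
By \eqref{normal}, $A_L=1+\Pi_{[1,L]}\{(1-f/\fmax)A_L\}$. Interpolation between $L^2$ and $L^4$ shows that the $L^q$ norm of $\Pi_{[1,L]}$ tends to one as $q\downarrow2$, uniformly in $L$. So the operator on the right is a uniform strict contraction on $L^{q_0}$ for some $q_0>2$. This gives the first bound. Nikolskii's inequality $\norm{A_L}_\infty\le CL^{1/q_0}\norm{A_L}_{q_0}$ gives the second.
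\end{proof}

From now on $J$ denotes a power of two with $1\le J<2K$, and
\[
\tau=J/N,\qquad X(z)=\sum_{n=1-J}^Nx_nz^n .
\]
Some of these $x_n$ may be unobserved, which does not matter in the proofs.

\begin{lemma}\label{lem:bilinear}
Fix $a,b\in(1,\infty)$ with $1/a+1/b<1$. With probability tending to one,
\[
|\Delta(p,v)|\le\tau^{0.45}\norm p_a\norm v_b
\]
for all $J$ and all polynomials $p,v$ of degree at most $J$.
\end{lemma}

\begin{proof}
Let $X^-$ and $X^+$ consist of the first and last $J$ terms of $X$. The coefficient of $z^n$ in $pX$ is $(p*x)_n$ for $1\le n\le N$. It agrees with that of $pX^-$ for $n\le0$, and with that of $pX^+$ for $n>N$. By Parseval's identity,
\[
\Delta(p,v)=\int p\bar vh-\frac1N\int\Pi_{(-\infty,0]}(pX^-)\,\overline{vX^-}-\frac1N\int\Pi_{(N,\infty)}(pX^+)\,\overline{vX^+},
\]
where $h=\Pi_{[-J,J]}(|X|^2/N-f)$. Define $q$ by $1/a+1/b+2/q=1$. The inequalities of H\"older and Riesz give $|\Delta(p,v)|\le D\norm p_a\norm v_b$, with
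\[
D=\norm h_q+C(\norm{X^-}_q^2+\norm{X^+}_q^2)/N .
\]
We have $E\norm{X^\pm}_q^2\le CJ$. The function $Eh$ is $\tau$ times a Fej\'er mean of $f$, so $|Eh|\le\tau\fmax$. At each point, $h-Eh$ is a centred quadratic form in $x$ whose matrix has $O(NJ)$ nonzero entries, each at most $1/N$ in modulus. Its variance is thus at most $C\tau$. Hence $ED\le C\tau^{1/2}$ and $\pr(D>\tau^{0.45})\le C\tau^{0.05}$. The sum over $J$ is $O\{(K/N)^{0.05}\}$.
\end{proof}

\section{Stability of long autoregressions}\label{app:stable}

When $K$ is close to $N$, we cannot rely on the sample covariance matrix being close to its mean in operator norm. The following statement serves instead.

\begin{proposition}\label{prop:stable}
There is $\eta>0$ such that the following holds for each fixed $s\in[1,2)$. With probability tending to one, simultaneously for all $J\ge N^{1/2}$,
\begin{align}
\norm p_s^2&\le C_sQ(p,p)&&(\deg p\le J),\label{coercive}\\
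\norm{\hat A_L}_{2+\eta}&\le1/\tau&&(J/2<L\le\min(J,K)).\label{higher}
\end{align}
\end{proposition}

The proof draws on three known ideas. Step~1 combines a net with a small-ball estimate, as in the study of smallest singular values \citep{litvak}. Step~2 works at points where a polynomial dominates its neighbourhood, in the spirit of \citet{kov}. Step~5 is the argument of \citet{gehring}, applied above a random scale as in stochastic homogenization \citep{ad}.

\paragraph{Notation.}
Fix $J$. Divide the circle into cells $I_k=\{e^{i\theta}:|\theta-2\pi k/J|\le\pi/J\}$, $k\in\mathbb Z_J$, and let $|k|$ be the cyclic distance to zero. For sequences on $\mathbb Z_J$, the symbols $\avg$ and $\norm\cdot_q$ refer to the uniform distribution. Put
\[
w_j=(1+|j|)^{-4},\qquad(\mathcal Sg)_k=\sum_jw_jg_{k+j}.
\]
For a complex polynomial $p$, let $p^\sharp_k=\max_{I_k}|p|$ and $R_p(z)=\sum_{n=1}^N(p*x)_nz^n$, and define
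\[
Y_k=Y_k(p)=\Bigl(\tau\int_{I_k}|R_p|^2\Bigr)^{1/2},\qquad V_k=\Bigl(\tau\int_{I_k}|X|^2\Bigr)^{1/2}.
\]
Then $\norm Y_2^2=Q(p,p)$. Also $\sum_kV_k^2\le|x|^2$, where $|x|$ is the Euclidean norm of $(x_{1-J},\ldots,x_N)$. For $\deg u\le2J$, define a seminorm by
\begin{equation}\label{semi}
\norm u_x^2=\tau\sum_{n=J+1}^N|(u*x)_n|^2,\qquad\text{so that}\qquad\norm u_x^2\le\sum_k(u_k^\sharp V_k)^2 .
\end{equation}

\paragraph{Step 1: a small-ball estimate.}
Let $\ell_0$ be a large constant. For an integer $\ell\in[\ell_0,J]$, put
\[
a_j=w_j^{-1}\min\{1,(8\ell/|j|)^\ell\},\qquad a_0=1 .
\]
Then $\sum_ja_j\le C\ell^5$ and $\sum_{|j|>200\ell}a_j\le C\ell^5e^{-3\ell}$. Let $\mathcal U_{k,\ell}$ be the compact set of polynomials $u$ of degree at most $2J$ such that $u_k^\sharp\ge1/2$ and $u^\sharp_{k+j}\le a_j$ for all $j$. Put $\lambda_{k,\ell}=\min_{u\in\mathcal U_{k,\ell}}\norm u_x$. We claim that
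\begin{equation}\label{smallball}
\pr(\lambda_{k,\ell}\le2e^{-\ell})\le e^{-\ell^2}.
\end{equation}

First fix $u\in\mathcal U_{k,\ell}$. Taking the real or the imaginary parts of its coefficients, we obtain a real polynomial $u_1$ with $\norm{u_1}_x\le\norm u_x$ and $|u_1(\zeta)|\ge1/4$ at some point $\zeta$ of the circle. Let $g=1+e^{2\ell}\fmin|u_1|^2$. By the Fej\'er--Riesz theorem, $g=|\Phi|^2$ for a polynomial $\Phi$ of degree at most $2J$ with no zeros in the closed disc. The function $H=\log|\Phi|$ is nonnegative and harmonic in the disc, and $H(\zeta)\ge\ell/2$.

Put $h=\ell/(8J)$. For $|w|<1$,
\[
\operatorname{Re}\frac{1-(1-h)w}{1-w}=1-h+h\operatorname{Re}\frac1{1-w}\ge1-\frac h2\ge e^{-h}.
\]
Applying this to each linear factor of $\Phi$ gives $H((1-h)\zeta)\ge\ell/2-2Jh=\ell/4$. Harnack's inequality then gives
\[
\int\log g=2H(0)\ge h\ell/4=\ell^2/(32J).
\]
The vector $((u_1*x)_n)_{J<n\le N}$ has a Toeplitz covariance matrix $\Sigma$ with symbol $|u_1|^2f$ and size at least $N/2$. A Toeplitz determinant of size $n$ with symbol at least $g$ is at least $\exp(n\int\log g)$, because every finite-past prediction variance is at least the geometric mean of the symbol. The exponential Markov inequality now yields
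\begin{equation}\label{fixedu}
\pr(\norm u_x\le3e^{-\ell})\le e^{9/(2\tau)}\det(I+e^{2\ell}\Sigma)^{-1/2}
\le\exp\Bigl\{\frac1\tau\Bigl(\frac92-\frac{\ell^2}{128}\Bigr)\Bigr\}\le e^{-\ell^2/(256\tau)} .
\end{equation}

Next we construct a net. Write $u=\sum_iu(\zeta_i)D_i$ by Lagrange interpolation at the $(2J+1)$th roots of unity. Each cell contains at most three nodes. Since $\norm{D_i}_2^2=1/(2J+1)$ and $\norm{D_i}_\infty=1$, we have $E\norm{D_i}_x\le C$ and $\norm{D_i}_x\le|x|$.

There are $O(\ell)$ nodes in the cells $I_{k+j}$ with $|j|\le200\ell$, and the values of $u\in\mathcal U_{k,\ell}$ there are $O(\ell^4)$. Discretize these values to accuracy $e^{-3\ell}$, and keep one member of $\mathcal U_{k,\ell}$ for each pattern that occurs. This gives at most $e^{C\ell^2}$ polynomials. Every $u\in\mathcal U_{k,\ell}$ has a representative $u'$ with $|u(\zeta_i)-u'(\zeta_i)|\le\delta_i$. Here $\delta_i=e^{-3\ell}$ at the nodes just considered, and $\delta_i=2a_j$ at any other node in $I_{k+j}$. Thus $\sum_i\delta_i\le e^{-2\ell}$, and
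\[
\norm{u-u'}_x\le\Xi:=\sum_i\delta_i\norm{D_i}_x .
\]
The variable $\Xi$ has mean at most $Ce^{-2\ell}$ and is $e^{-2\ell}$-Lipschitz, so $\pr(\Xi>e^{-\ell})\le\exp(-ce^{2\ell})$. Since $\tau\le2K/N\to0$, a union bound with \eqref{fixedu} proves \eqref{smallball}.

\paragraph{Step 2: a pointwise bound for polynomials.}
Let $\ell_k$ be the least $\ell\in[\ell_0,J]$ with $\lambda_{k,\ell}>e^{-\ell}$, or infinity if there is none. Put $W_k=e^{2\ell_k}$. If all $W_k$ are finite, we claim that
\begin{equation}\label{pointwise}
p^\sharp\le C\,\mathcal S\{W\cdot\mathcal SY(p)\}\qquad(\deg p\le J).
\end{equation}

Let $p\neq0$. Given $k$, choose $k'$ to maximize $w_{k-k'}p^\sharp_{k'}$. Since $w_0=1$ and $w_{i+j}\ge w_iw_j$,
\[
p^\sharp_k\le w_{k-k'}p^\sharp_{k'},\qquad p^\sharp_{k'+j}\le w_j^{-1}p^\sharp_{k'}\quad\text{for all }j.
\]
Take $\ell=\ell_{k'}$ and $m=\lceil J/(8\ell)\rceil$, and define
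\[
\chi(z)=\Bigl\{\frac1m\sum_{n=0}^{m-1}(ze^{-2\pi ik'/J})^n\Bigr\}^\ell .
\]
Its degree is at most $J/8$, so $|\chi-1|\le\pi/8$ on $I_{k'}$. The usual bound for the Dirichlet kernel gives
\[
\chi^\sharp_{k'+j}\le\min\{1,(8\ell/|j|)^\ell\}\le C\ell^4w_j .
\]
Therefore $\chi p/p^\sharp_{k'}\in\mathcal U_{k',\ell}$. For $J<n\le N$, the value $((\chi p)*x)_n$ is the coefficient of $z^n$ in $\chi R_p$. Hence
\[
e^{-\ell}p^\sharp_{k'}\le\norm{\chi p}_x\le\Bigl(\tau\int|\chi R_p|^2\Bigr)^{1/2}\le C\ell^4(\mathcal SY)_{k'} .
\]
This proves \eqref{pointwise}.

\paragraph{Step 3: averages of the weights.}
For each $q\ge2$ there is $C_q$ such that, for every set $\mathcal J$ of $n$ cells and every $m$,
\begin{equation}\label{averages}
\pr\Bigl\{\frac1n\sum_{k\in\mathcal J}(W_k^q+V_k^q)>C_q\Bigr\}\le C_{q,m}n^{-m}.
\end{equation}
To prove this we may assume that $n$ is large. The function $(n^{-1}\sum_{\mathcal J}V_k^q)^{1/q}$ of $x$ has bounded mean and is $n^{-1/q}$-Lipschitz. Gaussian concentration therefore handles $V$.

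By \eqref{semi},
\[
|\lambda_{k,\ell}(x)-\lambda_{k,\ell}(x')|^2\le\sum_ja_j^2V_{k+j}(x-x')^2 .
\]
Summing over $k$ shows that $x\mapsto(\lambda_{k,\ell})_k$ is Lipschitz for the Euclidean norms, with constant $C\ell^5\le e^\ell$. Hence
\[
g_\ell=\Bigl\{\sum_{k\in\mathcal J}(2-e^\ell\lambda_{k,\ell})_+^2\Bigr\}^{1/2}
\]
is $e^{2\ell}$-Lipschitz. By \eqref{smallball}, $Eg_\ell^2\le4ne^{-\ell^2}$. Moreover, at most $g_\ell^2$ indices $k\in\mathcal J$ have $\ell_k>\ell$.

Put $\ell_*=\lfloor(\log n)/(4q+8)\rfloor$. Outside an event of probability at most $ne^{-\ell_*^2}+\ell_*\exp(-cn^{1/2})$, we have $\ell_k\le\ell_*$ for all $k\in\mathcal J$, and
\[
g_\ell\le2n^{1/2}e^{-\ell^2/2}+e^{2\ell}n^{1/4}\qquad(\ell_0\le\ell<\ell_*).
\]
In that case
\[
\frac1n\sum_{\mathcal J}W_k^q\le e^{2q\ell_0}+\sum_{\ell_0\le\ell<\ell_*}e^{2q(\ell+1)}\bigl(8e^{-\ell^2}+2e^{4\ell}n^{-1/2}\bigr),
\]
which is bounded. This proves \eqref{averages}.

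Take $\mathcal J=\mathbb Z_J$ and sum over $J\ge N^{1/2}$. For each fixed $q$, with probability tending to one, $\avg(W^q+V^q)\le C_q$ for all these $J$. Since $\mathcal S$ is bounded on every $\ell^s$, H\"older's inequality in \eqref{pointwise} gives $\norm p_s\le C\norm W_q\norm Y_2$, where $1/s=1/q+1/2$. This is \eqref{coercive}. In the remaining steps we work on the event that these global bounds hold for $q=6$ and for one further exponent fixed in Step~5.

\paragraph{Step 4: a reverse H\"older inequality from the normal equations.}
Let $P_z$ denote the Poisson integral at a point $z$ of the open disc. Suppose that $g$ has frequencies in $[0,n]$, and that $h\in L^2$ has none in $[1,n]$. Then
\begin{equation}\label{gap}
|P_z(g\bar h)|\le\frac{2}{1-|z|^n}\,P_z(|g|)\,P_z(|h|).
\end{equation}
To see this, let $\zeta$ be the variable on the circle, and write $h=h_-+\zeta^nh_+$ with $\bar h_-$ and $h_+$ analytic. Put $t_\pm=P_z(h_\pm)$. The Poisson integral is multiplicative on analytic functions, and also on their conjugates. Therefore
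\[
P_z(g\bar h)=P_z(g)\bar t_-+P_z(\bar\zeta^ng)\bar t_+,\qquad P_z(h)=t_-+z^nt_+,\qquad P_z(\bar\zeta^nh)=\bar z^nt_-+t_+ .
\]
The last two identities give $(1-|z|^n)(|t_-|+|t_+|)\le2P_z(|h|)$, and \eqref{gap} follows from the first.

Now let $p=\hat A_L$ with $J/2<L\le J$, and write $R=R_p$ and $Y=Y(p)$. By \eqref{normal}, $R\bar X$ has no frequencies in $[1,L]$. By construction, $pX-R$ has none in $[1,N]$. Also
\[
|R|^2=p\,\overline{R\bar X}-\bar R\,(pX-R).
\]
Take $z=(1-t/J)e^{2\pi ik/J}$ with $1\le t\le J$. Then $|z|^N\le|z|^L\le e^{-1/2}$, so two applications of \eqref{gap} give
\begin{equation}\label{cacc}
P_z(|R|^2)\le CP_z(|p|)P_z(|RX|)+CP_z(|R|)P_z(|pX|+|R|).
\end{equation}

Define
\[
\nu_j=t^{-1}(1+|j-k|/t)^{-2},\qquad[g]_{k,t}=\sum_j\nu_jg_j .
\]
The Poisson kernel at $z$ is $\asymp J\nu_j$ on $I_j$, and $\sum_j\nu_j\asymp1$. Dividing \eqref{cacc} by $N$ and applying the Cauchy--Schwarz inequality in each cell, we obtain
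\begin{equation}\label{cacc2}
[Y^2]_{k,t}\le C[p^\sharp]_{k,t}[YV]_{k,t}+C[Y]_{k,t}[p^\sharp V+Y]_{k,t}.
\end{equation}

Let $\mathcal B(k,t)=\{j:|j-k|\le t\}$. For $g\ge0$, a decomposition into dyadic annuli gives
\begin{equation}\label{balls}
c\avg_{\mathcal B(k,t)}g\le[g]_{k,t}\le C\sup_{t'\ge t}\avg_{\mathcal B(k,t')}g .
\end{equation}
Let $\rho_k$ be the least integer $t\in[1,J]$ such that $\avg_{\mathcal B(k,t')}(W^6+V^6)\le C_6$ for all $t'\ge t$. Off our event, put $\rho_k=J$ if there is no such integer. By \eqref{averages}, every moment of $\rho_k$ is bounded, uniformly in $k$, $J$ and $N$. Put
\[
r_k=\min_j(\rho_{k+j}+|j|/4).
\]
Then $1\le r_k\le\rho_k$ and $|r_k-r_j|\le|k-j|/4$.

If $r_k\le t\le J$, some $k'$ within distance $4t$ of $k$ has $\rho_{k'}\le t$. The weights $\nu$ centred at $k$ and $k'$ are comparable, so $[W^6+V^6]_{k,t}\le C$. Since $\nu_{j+i}\le(1+|i|)^2\nu_j$, the operator $\mathcal S$ is bounded on $\ell^s(\nu)$ for $s\ge1$, uniformly in $k$ and $t$. Thus \eqref{pointwise} and H\"older's inequality give
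\[
\norm{p^\sharp}_{\ell^{6/5}(\nu)}\le C\norm Y_{\ell^{3/2}(\nu)} .
\]
Applying H\"older's inequality to each term of \eqref{cacc2}, we conclude that
\begin{equation}\label{reverse}
[Y^2]_{k,t}\le C[Y^{3/2}]_{k,t}^{4/3}\qquad(r_k\le t\le J).
\end{equation}

\paragraph{Step 5: higher integrability.}
For $g\ge0$, put $\tilde g_i=\avg_{\mathcal B(i,r_i)}g$. Then
\begin{equation}\label{smooth}
[\tilde g]_{k,t}\asymp[g]_{k,t}\qquad(r_k\le t\le J).
\end{equation}
Indeed, if $|i-j|\le r_i$, then $r_i\asymp r_j$. Also $\nu_i\asymp\nu_j$, because $r_i\le t+|i-k|/4$. For fixed $j$, the set of such $i$ lies between $\mathcal B(j,4r_j/5)$ and $\mathcal B(j,4r_j/3)$. Interchanging the two sums proves \eqref{smooth}.

Let $F=\widetilde{Y^2}$ and $\mu=\avg F$. Taking $t=J$ in \eqref{smooth} gives $\mu\asymp\avg Y^2=\hat e_L\le Q(1,1)$. Let $\mathcal M$ be the centred maximal operator over the balls $\mathcal B(k,t)$, $t\ge0$. By \eqref{balls}, \eqref{reverse}, \eqref{smooth} and Jensen's inequality, for $r_k\le t\le J$,
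\[
\avg_{\mathcal B(k,t)}F\le C[Y^2]_{k,t}\le C[F^{3/4}]_{k,t}^{4/3}\le C\{\mathcal M(F^{3/4})_k\}^{4/3}.
\]
Smaller balls obey the same bound, since $F_i\le C[Y^2]_{k,r_k}$ for $i\in\mathcal B(k,r_k)$. Hence
\[
\mathcal MF\le C\{\mathcal M(F^{3/4})\}^{4/3}.
\]

For $\lambda>\mu$, consider the maximal dyadic arcs of $\mathbb Z_J$ on which the average of $F$ exceeds $\lambda$. They cover $\{F>\lambda\}$, their averages are at most $2\lambda$, and $\mathcal MF>\lambda/2$ on them. The last display and the weak type $(1,1)$ inequality for $\mathcal M$ therefore give
\[
\avg(F1_{F>\lambda})\le2\lambda\avg(1_{\mathcal MF>\lambda/2})\le C\lambda^{1/4}\avg(F^{3/4}1_{F>c\lambda}).
\]
Multiply by $\delta\lambda^{\delta-1}$, where $0<\delta\le1$, and integrate over $\lambda>\mu$. This yields
\[
\avg F^{1+\delta}-\mu^{1+\delta}\le C\delta\avg F^{1+\delta},
\]
with $C$ independent of $\delta$. Fix $\delta$ with $C\delta\le1/2$. Then $\norm F_{1+\delta}\le2\mu$.

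Since $Y_k^2\le3\rho_kF_k$, H\"older's inequality gives $\norm Y_{2+\delta}^2\le C\norm\rho_m\,\mu$ for some fixed $m$. Put $\eta=\delta/2$. By \eqref{pointwise}, for some fixed $q$,
\[
\norm{\hat A_L}_{2+\eta}\le C\norm W_q\norm Y_{2+\delta}\le C\{\norm\rho_m\,Q(1,1)\}^{1/2}.
\]
The right side does not depend on $L$, and its expectation is bounded. It exceeds $1/\tau$ with probability at most $C\tau$. The sum of these probabilities over $J$ is $O(K/N)$. This proves \eqref{higher} and Proposition~\ref{prop:stable}.\qed

\section{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

All $o_p$ and $O_p$ terms below are uniform in $L\le K$. The following arrays are negligible: $o_p(1)c_N(L)$; $O_p(1)c_N(L)^{1-a}$ for fixed $0<a<1$; and $Lb_L^{1/2}$, because $b_L\to0$.

\paragraph{Linearization.}
Given $L$, choose $J$ with $J/2<L\le J$. Put $y=\hat A_L-A_L$, and define $y^0\in\mathcal V_L$ by $\langle y^0,v\rangle_\Gamma=-Q(A_L,v)$ for $v\in\mathcal V_L$. By \eqref{normal},
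\begin{equation}\label{lin}
Q(y,y)=-\Delta(A_L,y)=\langle y^0,y\rangle_\Gamma,\qquad\langle y^0-y,v\rangle_\Gamma=\Delta(y,v)\quad(v\in\mathcal V_L).
\end{equation}
We may assume $2+\eta\le q_0$. Choose $s<2$ so close to $2$ that
\[
\frac1{q_0}+\frac1s<1,\qquad\frac1q:=\frac{0.9}s+\frac{0.1}{2+\eta}<\frac12 .
\]
We work on the event of Proposition~\ref{prop:stable}, intersected with those of Lemma~\ref{lem:bilinear} for the pairs $(q_0,s)$, $(q_0,2)$, $(q,2)$ and $(4,2)$.

If $J\ge N^{1/2}$, then \eqref{coercive}, \eqref{lin} and Lemma~\ref{lem:naz} give $\norm y_s^2\le C\tau^{0.45}\norm y_s$. Also $\norm y_{2+\eta}\le C/\tau$ by \eqref{higher}. Interpolation gives $\norm y_q\le C\tau^{0.3}$.

If $J<N^{1/2}$, then $\norm y_4\le J^{1/4}\norm y_2\le\tau^{-1/4}\norm y_2$. Hence $|\Delta(y,y)|\le\tau^{0.2}\norm y_2^2$, and so
\[
c\norm y_2^2\le Q(y,y)\le C\tau^{0.45}\norm y_2 .
\]
Thus $\norm y_4\le C\tau^{0.2}$.

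In both cases, taking $v=y^0-y$ in \eqref{lin} gives $\norm{y^0-y}_\Gamma\le C\tau^{0.65}$. Therefore
\begin{equation}\label{remainder}
N\norm{y^0-y}_\Gamma^2\le CL(K/N)^{0.3}=o(1)L .
\end{equation}

\paragraph{The leading term.}
Let $\phi_1,\ldots,\phi_L$ be a $\Gamma$-orthonormal basis of $\mathcal V_L$. Put $Z_j=N^{1/2}\Delta(A_L,\phi_j)$, so that $T_L:=N\norm{y^0}_\Gamma^2=\sum_jZ_j^2$. For every linear map $\Lambda$ from $\mathcal V_L$ to a Hilbert space,
\begin{equation}\label{basis}
\sum_{j\le L}|\Lambda\phi_j|^2\le\fmin^{-1}\sum_{j\le L}|\Lambda z^j|^2 .
\end{equation}
Write $Z_j=Z_j'+Z_j''$, where
\[
Z_j'=N^{-1/2}\sum_{n=1}^N\varepsilon_n(\phi_j*x)_n,\qquad Z_j''=N^{1/2}\Delta(A_L-A,\phi_j).
\]
The terms of $Z_j'$ are martingale differences, so $E(Z_j')^2=1$. By \eqref{basis} and \eqref{quad}, with the supremum norm placed on $z^j$, we have $\sum_jE(Z_j'')^2\le CLb_L$. Hence $|ET_L-L|\le CLb_L^{1/2}$.

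Let $B_j=N^{-1/2}B(A_L,\phi_j)$, let $S=\sum_jB_j^2$, and let $\Sigma$ be the covariance matrix of $(Z_j)$. Then $\tr\Sigma=2\tr S=ET_L\le CL$. By \eqref{quad} and \eqref{basis}, both $\norm\Sigma_{\rm op}$ and $\norm S_{\rm op}$ are at most $C\norm{A_L}_\infty^2\le CL^{1-\alpha}$. The cumulant formula for Gaussian quadratic forms gives
\[
\cov(Z_j^2,Z_k^2)=2\Sigma_{jk}^2+32\tr(B_j^2B_k^2)+16\tr(B_jB_kB_jB_k),
\]
and the last trace is at most $\tr(B_j^2B_k^2)$. Therefore
\[
\var T_L\le2\tr\Sigma^2+48\tr S^2\le CL^{2-\alpha}.
\]
Since $T_L$ has degree four,
\[
\pr(|T_L-ET_L|>tL^{1-\alpha/4})\le C_mt^{-m}L^{-m\alpha/4},
\]
which is summable in $L$ for $m>4/\alpha$. It follows that $T_L-L$ is negligible. In particular, $T_L=O_p(1)c_N(L)$. By \eqref{lin} and \eqref{remainder}, the arrays $N\norm y_\Gamma^2-L$ and $NQ(y,y)-L$ are negligible as well. Orthogonality gives $\norm{\hat A_L-A}_\Gamma^2=b_L+\norm y_\Gamma^2$, which proves \eqref{loss}.

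\paragraph{The residual variance.}
By \eqref{normal},
\[
\hat e_L=Q(A_L,A_L)-Q(y,y)=s_N^2+b_L+\Delta(A_L+A,A_L-A)-Q(y,y).
\]
By \eqref{quad} and Lemma~\ref{lem:naz}, the variance of $N\Delta(A_L+A,A_L-A)$ is at most $CL^{1-\alpha}Nb_L\le Cc_N(L)^{2-\alpha}$. Since $c_N(L)\ge L$, the same moment argument shows that this term is $O_p(1)c_N(L)^{1-\alpha/4}$. As $s_N^2=1+o_p(1)$, we obtain
\[
\hat e_L/s_N^2=1+b_L+u_L,\qquad\text{with $Nu_L+L$ negligible}.
\]
Because $c_N(L)\le CN$ and $K=o(N)$, we have $\max_L|u_L|=o_p(1)$. Now
\[
\log(1+b_L+u_L)=\log(1+b_L)+\frac{u_L}{1+b_L}+O(u_L^2),
\]
and both $Nu_L^2$ and $Lb_L$ are negligible. This proves \eqref{crit}.

\paragraph{Efficiency.}
Let $G(L)$ be the left side of \eqref{crit}, and put $\tilde c_N(L)=L+N\log(1+b_L)$. Then $c\,c_N(L)\le\tilde c_N(L)\le c_N(L)$. If the order is infinite, it follows that
\begin{equation}\label{G}
G(L)=\{1+o_p(1)\}\tilde c_N(L).
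\end{equation}
Moreover,
\begin{equation}\label{suff}
\tilde c_N(\tilde L)\le\{1+o_p(1)\}c_N^*\quad\text{implies that $\tilde L$ is efficient.}
\end{equation}
Indeed, $c_N^*=o(N)$ forces $b_{\tilde L}=o_p(1)$. Hence $c_N(\tilde L)/\tilde c_N(\tilde L)\to1$ in probability, and \eqref{loss} applies. By \eqref{G}, the AIC order satisfies the hypothesis of \eqref{suff}.\qed

\section{Proofs of Theorem~\ref{thm:bridge} and Proposition~\ref{prop:twostep}}\label{app:bridge}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
The selection $\hat L$ minimizes $G(L)-M_N\beta_L$. If $L_0$ is finite, \eqref{crit} gives
\begin{equation}\label{finite}
G(L)\ge cN-O_p(1)\quad(L<L_0),\qquad|G(L)-L|\le L/2+O_p(1)\quad(L\ge L_0).
\end{equation}
The first bound and $M_N=o(N)$ exclude underfitting. Uniformly in $L>L_0$,
\[
\{G(L)-M_N\beta_L\}-\{G(L_0)-M_N\beta_{L_0}\}\ge M_N(\beta_{L_0}-\beta_{L_0+1})-O_p(1),
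\]
which tends to infinity. This proves consistency.

If the order is infinite, \eqref{cond} and \eqref{G} give $G(L)-M_N\beta_L=\{1+o_p(1)\}\tilde c_N(L)$ uniformly. Thus \eqref{suff} applies to $\hat L$. The maximum in \eqref{cond} is $O(M_N/N)$ when $\beta_L=O(b_L)$, and it is always at most $\beta_0M_N/c_N^*$.

Finally, let $K$ be fixed. The ergodic theorem gives $\hat e_L\to e_L$ almost surely, which excludes underfitting. For $L>L_0$, the law of the iterated logarithm gives $N\log(\hat e_{L_0}/\hat e_L)=O(\log\log N)$ almost surely \citep{hq}. This is $o(M_N)$, which excludes overfitting.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twostep}]
Let $L_0$ be finite. By \eqref{finite}, $\hat L_{\rm A}=O_p(1)$ and $\pr(\hat L_{\rm A}\ge L_0)\to1$. On a fixed finite range of orders, \eqref{finite} and \eqref{M} show that \eqref{bc} is minimized at $L_0$ with probability tending to one. This gives consistency.

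Let the order be infinite. The definitions of the two selections give
\[
0\le G(\hat L_{\rm B})-G(\hat L_{\rm A})\le2\sum_{\hat L_{\rm B}<k\le\hat L_{\rm A}}\Bigl(\frac{M_N}k-1\Bigr).
\]
By \eqref{G} and \eqref{suff}, it suffices to show that the right side is $o_p(c_N^*)$. In case~1 it is at most $2M_N\log M_N$. In case~2, the efficiency of AIC and the separation condition give $\hat L_{\rm A}/L_N^*\to1$ in probability. Since the sum is nonnegative,
\[
\hat L_{\rm A}-\hat L_{\rm B}\le M_N\log\hat L_{\rm A}\le\{q+o_p(1)\}\hat L_{\rm A}.
\]
The right side above is then at most $2M_N\log(\hat L_{\rm A}/\hat L_{\rm B})=O_p(M_N)=o_p(c_N^*)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

We describe Gaussian processes with $\gamma_0=1$ by their reflection coefficients $\kappa_j\in[0,1)$. The Levinson--Durbin recursion is
\[
A_j(z)=A_{j-1}(z)+\kappa_jz^jA_{j-1}(1/z),\qquad e_j=(1-\kappa_j^2)e_{j-1},\qquad A_0=e_0=1 .
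\]
Suppose that $\sum_j\kappa_j<\infty$. Then the coefficients of $A_j$ converge in $\ell^1$, and $|A_j|\ge\prod_{i\le j}(1-\kappa_i)$ on the closed disc. So the process satisfies \eqref{shibata}.

\paragraph{The sequence $\beta$.}
For $L\ge1$ and $0<a\le1$, let $\mathcal T(L,a)$ be the set of processes with $\kappa_L\ne0$ and $\kappa_j=0$ for $j>L$, such that every nonzero $8\kappa_j^2$ is a power of two in $[a,1]$. This set is finite. By consistency, there is a least integer $n(L,a)\ge1$ such that, for all $N\ge n(L,a)$,
\begin{equation}\label{nLa}
L<K_N\le N,\qquad\max_{P\in\mathcal T(L,a)}P(\tilde L\ne L)\le\exp(-L^3).
\end{equation}
The function $g_L(a)=\min\{a,1/n(L,a)\}$ is positive and nondecreasing in $a$. Define
\[
h_0^{(i)}=2^{-i},\qquad h_L^{(i)}=g_L(h_{L-1}^{(i)}),\qquad\beta_L=h_L^{(L)}/(L+1).
\]
The numbers $h_L^{(i)}$ are nonincreasing in both $i$ and $L$. Hence $\beta_L$ strictly decreases to zero.

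Let $b_L$ be as in the theorem. It tends to zero, because it is nonincreasing and $\liminf b_L/\beta_L=0$. Put $d_0=1$, and for $L\ge1$ let $d_L$ be the largest power of two not exceeding $\min(1,b_L)$. Then $d_L\asymp b_L$.

Call $L$ \emph{critical} if $d_L<g_L(d_{L-1})$. There are infinitely many critical indices. Otherwise, suppose that none exceeds $L_1$, and write $d_{L_1}=2^{-i}$. Then $d_{L_1}\ge h_{L_1}^{(i)}$, and induction gives $d_L\ge h_L^{(i)}$ for all $L\ge L_1$. Thus $b_L\ge\beta_L$ for all large $L$, which is a contradiction.

\paragraph{The process.}
Call $j\ge1$ a \emph{drop} if $d_j<d_{j-1}$. Every critical index is a drop. Define
\[
\kappa_j^2=\begin{cases}d_{j-1}/8&\text{if $j$ or $j-1$ is a drop},\\0&\text{otherwise}.\end{cases}
\]
Each value taken by the sequence $d$ gives rise to either one or two nonzero coefficients. Hence $\sum_j\kappa_j<\infty$, and
\[
d_L/8\le\sum_{j>L}\kappa_j^2\le d_L/2 .
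\]
Let $P'$ be the resulting process. Its approximation errors satisfy $1+b'_L=\prod_{j>L}(1-\kappa_j^2)^{-1}$. Therefore $d_L/8\le b'_L\le d_L$, and $b'_L\asymp b_L$. If $L$ is a drop, then
\begin{equation}\label{drop}
b'_L-b'_{L+1}=\kappa_{L+1}^2(1+b'_L)\ge d_L/8\ge b'_L/8 .
\end{equation}

\paragraph{Change of measure.}
Let $L$ be critical, and take $N=\lceil L^2/b'_L\rceil$. Then $N\ge1/d_L>n(L,d_{L-1})$. Let $P\in\mathcal T(L,d_{L-1})$ be obtained from $P'$ by setting $\kappa_j=0$ for $j>L$. The two processes have the same autocovariances up to lag $L$.

Write each density of $x_1,\ldots,x_{N_0}$ as a product of one-step conditional densities. In both products, every squared standardized prediction error has mean one under $P'$. Since $N_0\le2N$, the Kullback--Leibler divergence satisfies
\[
D(P'\,\|\,P)=\frac12\sum_{n=0}^{N_0-1}\log\frac{e_{\min(n,L)}}{e_n}\le\frac{N_0}2\log(1+b'_L)\le L^2+1,
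\]
where the $e_n$ are those of $P'$. For every event $\mathcal E$, the data-processing inequality gives
\[
P'(\mathcal E)\log\{1/P(\mathcal E)\}\le D(P'\,\|\,P)+\log2 .
\]
By \eqref{nLa}, it follows that $P'(\tilde L\ne L)\le(L^2+2)/L^3$.

On the event $\tilde L=L$, the mismatch error is at least $\sigma^2b'_L$. On the other hand, $c_N^*\le L+1+Nb'_{L+1}$. The ratio in \eqref{eff} is thus at least
\[
\Bigl(\frac{L+1}{L^2}+\frac{b'_{L+1}}{b'_L}\Bigr)^{-1}.
\]
Let $L\to\infty$ through the critical indices. By \eqref{drop}, the ratio is at least $8/7-o(1)$ with probability tending to one, so $\tilde L$ is not efficient at $P'$. If $b_{L+1}/b_L\to0$, the last display tends to infinity.\qed

\end{document}
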